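# Gossiping and Information Gathering in Shallow Ad-Hoc Radio Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nodes of an ad-hoc radio network communicate over an unknown digraph in which simultaneous transmissions collide. We give a deterministic gossiping protocol for strongly connected networks of unknown diameter $D$ that runs in time $O(n\log D\log\log D+D^2)$. For $D\le\sqrt n$ this equals the best published bound for broadcasting a single message, and it improves the recent $O(n\log^4 n)$ bound for gossiping. We then prove that no such result is possible without strong connectivity. Information gathering in acyclic networks of depth $D$ requires time $\Omega(n\min\{D,\log n/\log\log n\})$. Its complexity is therefore exactly $\Theta(nD)$ for all $D\le\log n/\log\log n$, and it is strictly harder than both broadcasting and gossiping.

## 1 Introduction

This paper compares three communication tasks in ad-hoc radio networks. A network is a digraph $G$ whose nodes are labelled $0,1,\dots,n-1$ and initially know none of the edges. A transmission is sent along all outgoing edges of its sender, but a node hears it only if none of its other in-neighbors transmits in the same step. Each node starts with a *rumor*, and messages may be of any size.

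In *broadcasting*, one rumor has to reach all nodes. In *gossiping*, $G$ is strongly connected and all rumors have to reach all nodes. In *information gathering*, all rumors have to reach a target $t$, and the only assumption is that every node has a path to $t$. In each task we write $D$ for the largest distance that a rumor has to travel. The protocol RoundRobin, in which the nodes take turns, solves all three in $nD$ steps. All protocols considered here are deterministic.

Broadcasting is well understood. Czumaj and Davies [6] gave a protocol with running time $O(n\log D\log\log D)$, and Clementi, Monti and Silvestri [5] proved a lower bound of $\Omega(n\log D)$.

For gossiping, Chrobak, Gąsieniec and Rytter [4] obtained time $\tilde O(n^{3/2})$, which Gąsieniec and Lingas [8] refined to $\tilde O(n\sqrt D)$. (The tilde hides powers of $\log n$.) The $\tilde O(n^{4/3})$ bound of Gąsieniec, Radzik and Xin [11] then stood for about two decades. Recently Wu and Chrobak [12] improved it for sparse graphs, Xin reached $n^{1+o(1)}$ (see the account in [7]), and Gąsieniec [7] reached $O(n\log^4 n)$.

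Information gathering takes time $O(n)$ on trees [3]. The first subquadratic protocol for arbitrary digraphs, with running time $\tilde O(n^{3/2})$, is due to Chrobak, Costello and Gąsieniec [2]. The near-linear result in [7] also extends to arbitrary digraphs, with time $O(n\log^3 n)$ for acyclic ones.

The authors of [2] left open the complexity of gossiping and of information gathering, noting that neither had a lower bound beyond the one for broadcasting. They also identified the absence of feedback as the main difficulty in information gathering. This raises two questions. Does it cost more to disseminate $n$ rumors than one? And does the absence of feedback cost anything?

**Our results.** The main upper bound, in Section 4, is a gossiping protocol with running time
$$O(n\log D\log\log D+D^2).$$
The nodes do not need to know $D$. Whenever $D\le\sqrt n$, gossiping is thus possible within the time bound for broadcasting in [6]. In that range the improvement over [7] is by a factor of $\Omega(\log^3 n/\log\log n)$. The protocol uses a single broadcast to provide every node with an *address*, namely a path to it from node $0$. A node that learns the address of an in-neighbor has learned how node $0$ can give instructions to that in-neighbor. In Section 3 we show that this lets node $0$ explore the network against the direction of the edges and plan all remaining transmissions itself, in $O(n+D^2)$ steps.

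In Section 5 we prove that information gathering requires time
$$\Omega\big(n\cdot\min\{D,\ \log n/\log\log n\}\big),$$
even in acyclic digraphs. So RoundRobin is asymptotically optimal for all $D\le\log n/\log\log n$. For these values of $D$ the time per node is $\Theta(D)$ for information gathering and $O(\log D\log\log D)$ for the other two tasks. To our knowledge, this is the first separation of information gathering from either task when the label range is linear.

Both results concern the dependence on $n$ and $D$ together. They do not improve the worst-case bounds expressed in $n$ alone. In particular, the gossiping protocol is faster than that of [7] only for $D=o(\sqrt n\log^2 n)$.

**Additional context and motivations.** The two results measure the value of feedback. If the target can transmit directly to all nodes, Section 3 gives information gathering in optimal time $O(n)$ for all $D\le\sqrt n$. Edges leaving the target do not bring any rumor closer to it. Nevertheless, at depth $\log n/\log\log n$, they reduce the complexity by a factor of $\Theta(\log n/\log\log n)$.

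Several ingredients have precedents. Messages that record their routes are used in [7], to find closed walks and merge groups of nodes. Our two scheduling lemmas adapt devices from centralized protocols, namely minimal covering sets [10] and the merging of senders that share a receiver [9]. Building a hard network layer by layer is the method of the broadcasting lower bounds in [1, 5], and the parity argument in Section 5 is folklore. The new feature of our adversary is that it delays many rumors at once, and repeatedly gives up most of them in order to jam the rest.

## 2 Preliminaries

**Graph terminology.** We identify nodes with their labels and denote by $N^-(v)$ the set of in-neighbors of $v$. A node $u$ *reaches* $v$ if there is a directed path, possibly of length zero, from $u$ to $v$. An *out-tree* with root $r$ is a subgraph of $G$ that is a tree with all edges directed away from $r$. The *level* of a node is its distance from $r$ in the tree, and the *height* is the largest level. We write $\log x$ for $\max\{1,\log_2x\}$.

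**Radio networks.** We use the model of [2]. Each node knows $n$, its own label and its own rumor, and all nodes start in step $0$. In each step a node either transmits or listens. A listening node receives a message if and only if exactly one of its in-neighbors transmits. It cannot tell a collision from silence, and senders get no acknowledgements.

A rumor moves only by being carried in successfully received messages. In the lower bound we regard every message as carrying all rumors that have reached its sender.

One *cycle* of RoundRobin has $n$ steps, in which the nodes transmit one at a time. During a cycle every node hears from each of its in-neighbors. So one cycle teaches each $v$ the set $N^-(v)$, and $D$ cycles complete any of the three tasks.

**Broadcasting in blocks.** The proofs of our three theorems use one external result. It is Theorem 9 of [6], for Algorithm 1 of that paper with in-degree bound $\Delta=n$.

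**Fact 1** (Czumaj and Davies). *For all $2\le d\le n$ there is a broadcasting protocol consisting of $O(d)$ blocks of $O((n/d)\log d\log\log d)$ steps each, with the following properties.*

*(a) A node other than the source transmits only in blocks later than the one in which it first received a message.*

*(b) If all nodes are within distance $d$ of the source, then all nodes receive the source message.*

## 3 $O(n+D^2+Dh)$-Time Protocol With a Given Out-Tree

In this section $G$ is strongly connected, $r$ is a distinguished node, and $D$ is the largest distance from a node to $r$. Let $R$ be a spanning out-tree with root $r$ and height $h$.

The *address* of $v$ consists of the path from $r$ to $v$ in $R$, together with the sets $N^-(w)$ for all nodes $w$ on this path. For now we assume that each node knows its own address. Section 4 removes this assumption. No node needs to know its children in $R$, or the values of $D$ and $h$.

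The *layer* $F_i$ is the set of nodes whose distance **to** $r$ is exactly $i$. Layers need not be related to the levels of $R$. We have $F_0=\{r\}$ and
$$F_i=\Big(\bigcup_{v\in F_{i-1}}N^-(v)\Big)\setminus(F_0\cup\dots\cup F_{i-1}).\tag{1}$$

The *report* of $v$ consists of its label, its rumor, the set $N^-(v)$, and the addresses of all its in-neighbors. A *schedule* specifies the set of transmitting nodes for each step of a time interval, with all other nodes listening.

The protocol relies on two lemmas, which we prove at the end of the section.

**Lemma 1.** *From the addresses of the nodes in a set $F$ one can compute a schedule of length at most $h+|F|$ that delivers a message from $r$ to all of $F$. Every node other than $r$ that transmits in this schedule has received the message before it transmits.*

**Lemma 2.** *From the sets $N^-(v)$ for $v\in F_0\cup\dots\cup F_{i-1}$ one can compute a schedule of length at most $i+2|F_i|$ that delivers the reports of all nodes in $F_i$ to $r$. Every node outside $F_i$ that transmits in this schedule has received a message earlier in the schedule.*

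**Protocol Explore.** First the nodes transmit their addresses in one cycle of RoundRobin, after which each node can form its report. From then on, a node transmits only when a schedule that it holds tells it to.

The root runs phases $i=1,2,\dots$. It begins phase $i$ by computing $F_i$ from (1).

- If $F_i\neq\emptyset$, the root prepares a *plan*. The plan consists of the schedule from Lemma 1 for $F=F_i$, followed by the schedule from Lemma 2, both written with absolute step numbers. The plan is then executed. Every message contains the whole plan and all reports held by its sender.
- If $F_i=\emptyset$, the root uses Lemma 1 to send all rumors to all nodes. This message also contains its own schedule. The protocol then ends.

**Correctness.** We show by induction that when phase $i$ starts, $r$ holds the reports of $F_0\cup\dots\cup F_{i-1}$. For $i=1$ this is just its own report.

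Suppose that the statement holds for $i$. Then $r$ can evaluate (1), and it has the input for Lemma 2. Every node of $F_i$ is an in-neighbor of a node in $F_{i-1}$, so its address appears in a report held by $r$. Thus $r$ also has the input for Lemma 1.

The first schedule brings the plan to all of $F_i$. By the last sentence of each lemma, every node named in the plan holds it by the time it has to transmit. Nobody else transmits. So the plan is executed exactly, and the reports of $F_i$ reach $r$.

The first empty layer is $F_{D+1}$. In phase $D+1$ the root therefore holds all rumors and all addresses, and the last schedule completes gossiping.

**Running time.** The initial cycle takes $n$ steps. Phase $i\le D$ takes at most $h+i+3|F_i|$ steps, and the last phase takes at most $h+n$. Since the layers are disjoint, the total is at most $5n+(D+1)h+D^2$.

It remains to prove the lemmas. In both schedules, crossing a level or a layer takes one step of simultaneous transmissions and some individual steps. The individual steps are paid for by a change in the number of nodes involved.

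*Proof of Lemma 1.* Let $Q_j$ be the set of nodes of $F$ at level $j$. We define sets $S_j$ of senders at level $j$, starting with $S_h=\emptyset$. For $j=h-1,\dots,0$, put
$$X_{j+1}=S_{j+1}\cup Q_{j+1}.$$
Let $S_j$ be an inclusion-minimal set of parents of nodes in $X_{j+1}$ such that every node of $X_{j+1}$ has an in-neighbor (in $G$) in $S_j$. Such a set exists, because the set of all these parents has this property. All nodes involved lie on the tree paths to $F$, so their parents and in-neighbors can be read from the given addresses.

The schedule has stages $j=0,\dots,h-1$. When stage $j$ starts, all of $S_j$ holds the message. For $j=0$ this is true because $S_0\subseteq\{r\}$.

In the first step of stage $j$, all of $S_j$ transmits. By minimality, for each $u\in S_j$ there is a node of $X_{j+1}$ whose only in-neighbor in $S_j$ is $u$. These nodes are distinct, and they are listening because they are at level $j+1$. So at least $|S_j|$ nodes of $X_{j+1}$ receive the message. Each remaining node of $X_{j+1}$ is then served in a separate step, in which one of its in-neighbors in $S_j$ transmits alone. Now all of $S_{j+1}\cup Q_{j+1}$ holds the message.

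The length of stage $j$ is at most
$$1+|X_{j+1}|-|S_j|\;\le\;1+|Q_{j+1}|+|S_{j+1}|-|S_j|.$$
Summing over $j$ and using $S_h=\emptyset$ gives at most $h+|F|$. ∎

*Proof of Lemma 2.* The schedule has stages $j=i,i-1,\dots,1$. When stage $j$ starts, a set $Y_j\subseteq F_j$ collectively holds all reports of $F_i$. Initially $Y_i=F_i$.

In stage $j$, start with $W=Y_j$ and $Y_{j-1}=\emptyset$. As long as some $v\in F_{j-1}$ has at least two in-neighbors in $W$, let these in-neighbors transmit one at a time, remove them from $W$, and add $v$ to $Y_{j-1}$.

Afterwards each node of $F_{j-1}$ has at most one in-neighbor in $W$. Let all of $W$ transmit in one step. Each $w\in W$ has an out-neighbor in $F_{j-1}$, by the definition of layers, and this out-neighbor hears $w$. For each $w$, add one such out-neighbor to $Y_{j-1}$.

Every node of $Y_{j-1}$ has now received a message, and together these nodes hold all reports of $F_i$. The construction used only the edges entering $F_{j-1}$, which are given.

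A group of $q\ge2$ individual senders takes $q\le2(q-1)$ steps and is replaced by a single node. So stage $j$ takes at most $1+2(|Y_j|-|Y_{j-1}|)$ steps. The sum over $j$ is at most $i+2|F_i|$, and at the end the reports are in $F_0=\{r\}$. ∎

We have proved the following theorem.

**Theorem 1.** *Suppose that every node has distance at most $D$ to $r$ and knows its address in a spanning out-tree with root $r$ and height $h$. Then Protocol Explore completes gossiping in at most $5n+(D+1)h+D^2$ steps.*

If a target $t$ has an edge to every other node, we can take $r=t$ and $h=1$. The addresses are then available after one cycle of RoundRobin and one transmission by $t$. So information gathering takes time $O(n+D^2)$ in this case. For $D\le\sqrt n$ this is optimal, because the center of a star must receive $n-1$ messages.

## 4 $O(n\log D\log\log D+D^2)$-Time Protocol for Strongly Connected Digraphs

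Now $G$ is an arbitrary strongly connected digraph of unknown diameter $D$, and $r=0$. To apply Theorem 1 we need an out-tree of height $O(D)$. Property (a) of Fact 1 will provide it. Let
$$f(d)=n\log d\log\log d+d^2.$$

**Protocol Attempt($d$).** The parameter $d$, where $2\le d\le n$, is a guess for the diameter.

1. Run one cycle of RoundRobin, so that each $v$ learns $N^-(v)$.
2. Run the protocol from Fact 1 with source $r$, with each sender attaching its address. When $v\ne r$ receives its first message, it takes the sender as its parent. It forms its address by appending $v$ and $N^-(v)$ to the sender's address.
3. Run Explore. Nodes that were not reached in step 2 send no address. The root *gives up*, and stays silent, at the start of phase $i$ if $F_i$ contains a node without an address, or if $F_i\neq\emptyset$ and $i>d$.

**Lemma 3.** *Attempt($d$) ends within $O(f(d))$ steps. It completes gossiping unless the root gives up, and the root does not give up if $d\ge D$.*

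*Proof.* By Fact 1(a), the nodes on a tree path, other than $r$, receive their first messages in strictly increasing blocks. So step 2 builds an out-tree of height $h=O(d)$ on the nodes that it reaches.

A phase with $F_i\neq\emptyset$ needs only the addresses of $F_i$ and the reports of the earlier layers. Hence every such phase that the root starts works as in Section 3. If the root gets to an empty layer without giving up, then strong connectivity implies that it holds the report and the address of every node. The last phase then completes gossiping.

There are at most $d+1$ phases, so step 3 takes $O(n+dh+d^2)=O(n+d^2)$ steps. Steps 1 and 2 take $O(n\log d\log\log d)$.

If $d\ge D$, then all nodes have addresses by Fact 1(b), and $F_i=\emptyset$ for all $i>d$. So the root does not give up. ∎

**Protocol AddrGossip.** Put $d_0=2$. If $d_k<n$, let $d_{k+1}$ be the least $d\le n$ with $f(d)\ge2f(d_k)$, or $n$ if there is no such $d$.

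The nodes run Attempt($d_0$), Attempt($d_1$), and so on. Each attempt is padded with silence to the length given by Lemma 3, so that all nodes know when the next one begins. A node that receives the final message of Explore halts at the end of the current attempt.

**Correctness.** The final message is sent only in an attempt in which the root does not give up, and then it reaches everybody. So all nodes halt together, holding all rumors. By Lemma 3, this happens no later than in the first attempt with $d_k\ge D$.

**Running time.** For $d\ge2$ we have $f(d+1)\le3f(d)$. Since $f(d_{k+1}-1)<2f(d_k)$, it follows that $f(d_{k+1})\le6f(d_k)$.

Let $k$ be the first index with $d_k\ge D$. If $k=0$, the running time is $O(n)$. Otherwise $f(d_k)\le6f(d_{k-1})\le6f(D)$. The values $f(d_0),\dots,f(d_{k-1})$ at least double at each step, so their sum is at most $2f(D)$. This gives our main upper bound.

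**Theorem 2.** *Let $G$ be a strongly connected digraph with $n$ nodes and diameter $D$, where $D$ is not known to the nodes. Protocol AddrGossip completes gossiping in $G$ in time $O(n\log D\log\log D+D^2)$.*

One can also run AddrGossip in the even steps and the $O(n\log^4n)$-time protocol of [7, Theorem 1.1] in the odd steps. Considering $D\le\sqrt n$ and $D>\sqrt n$ separately shows that gossiping is possible in time $O(n\log^4D)$ for every $D$.

## 5 $\Omega(nD)$ Lower Bound for Shallow Acyclic Digraphs

We now turn to information gathering. Fix a deterministic protocol, a sufficiently large $n$, and a rumor for each label. The target has label $0$.

The idea is as follows. We divide time into periods of $\Theta(n)$ steps and maintain a large family of rumors, each held back in its own part of the network. To hold a rumor back for one more period, we arrange a collision whenever one of its next relays transmits. If we cannot do this cheaply, then these relays can transmit in many steps that we are not yet able to jam. In that case we give up the rumor and use its relays to jam the others. A period has a limited number of steps, so this cannot happen too often.

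A *partial network* is an acyclic digraph on a subset of the labels $1,\dots,n-1$. We run the protocol on it with the given value of $n$. Induction on time gives the following observation.

**Observation 1.** *The behavior of a node $v$ is determined by the subgraph induced by the nodes that reach $v$.*

Let
$$T=\lfloor n/8\rfloor,\qquad s=11\lceil\log n\rceil,$$
and let $P\ge1$ be any integer with $s^{2P}\le T$. Note that $P\le s/11$.

For $0\le p\le P$, a *$p$-configuration* is a partial network with $s^{2(P-p)}$ distinguished nodes, called *heads*. Each head $u$ has an associated node $x(u)$, and the following conditions hold.

- **(c1)** The node $x(u)$ reaches $u$ and reaches no other head.
- **(c2)** The head $u$ does not transmit the rumor of $x(u)$ before step $pT$.
- **(c3)** There are at most $T+11pT/s$ nodes, and no path has more than $2p$ edges.

A $0$-configuration is given by $s^{2P}$ isolated heads with $x(u)=u$. The key lemma is the inductive step.

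**Lemma 4.** *If $p<P$ and there is a $p$-configuration, then there is a $(p+1)$-configuration.*

We first show that Lemma 4 implies the lower bound. Take a $P$-configuration and let $u$ be its only head. Delete all nodes that do not reach $u$. Add the target $t=0$ and the edge $(u,t)$. Finally, turn each unused label into a node whose only incident edge goes to $t$.

The result is an acyclic digraph with $n$ nodes, all of which reach $t$, and no path has more than $2P+1$ edges. By Observation 1, the behavior of $u$ has not changed. The rumor of $x(u)$ can enter $t$ only from $u$. So, by (c2), the protocol takes more than $PT$ steps.

For $D\ge3$ we choose
$$P=\min\Big\{\Big\lfloor\frac{D-1}{2}\Big\rfloor,\ \Big\lfloor\frac{\log T}{2\log s}\Big\rfloor\Big\},$$
which gives $PT=\Omega(n\min\{D,\log n/\log\log n\})$. For $D\le2$, a star directed into $t$ already requires $n-1$ steps.

*Proof of Lemma 4.* Let $M=s^{2(P-p)}$ be the number of heads, and put $L=\lceil4T/M\rceil$. Since $s^2\le M\le T$, we have
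$$4T/M\;\le\; L\;\le\;5T/M\;\le\; T.$$

Let $I=\{pT,\dots,(p+1)T-1\}$. To *attach* an unused label $y$ to a head $u$ means to create a node $y$ whose only in-neighbor is $u$. Let $\sigma(u,y)$ be the set of steps in $I$ in which $y$ would then transmit. We will never add edges into old nodes, or further edges into attached nodes. So, by Observation 1, the old nodes behave as before, and the sets $\sigma(u,y)$ do not depend on any choices made below.

*The construction.* We examine the heads one at a time. Each examined head either *survives* or is *sacrificed*, and we stop as soon as $M/s^2$ heads have survived. We maintain two collections, both initially empty.

- A *jammer* is a node attached to a sacrificed head. A step of $I$ is *jammed* if some jammer transmits in it.
- A *reservation* for a step $\tau\in I$ is a pair $(w,y)$ such that $w$ is a sacrificed head and $\tau\in\sigma(w,y)$. The label $y$ is set aside, and the only use we may make of it is to attach it to $w$. A step has at most one reservation, and different steps have reservations with different labels. A step that has been given a reservation is called *reserved* from then on.

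A nonzero label is *free* if it is neither a node nor set aside.

To examine a head $u$, form the bipartite graph between the unreserved steps of $I$ and the free labels, in which $\tau$ is adjacent to $y$ when $\tau\in\sigma(u,y)$. Take a maximal matching in this graph.

**Case 1:** *The matching has at least $L$ edges.* Sacrifice $u$. For each edge $\{\tau,y\}$ of the matching, give $\tau$ the reservation $(u,y)$.

Otherwise, let $B$ be the set of matched steps, so $|B|<L$. Choose $L$ free labels that are not matched. Since the matching is maximal, each chosen label $y$ has the following property:
$$\text{every step in }\sigma(u,y)\text{ is reserved or belongs to }B.\tag{2}$$

The characteristic vectors of the sets $\sigma(u,y)\cap B$ are $L$ vectors in a space of dimension less than $L$ over $\mathrm{GF}(2)$, so they are linearly dependent. Hence there is a nonempty set $Y_u$ of chosen labels such that
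$$\text{every step in }B\text{ belongs to }\sigma(u,y)\text{ for an even number of }y\in Y_u.\tag{3}$$
Let $W$ be the set of steps in $\bigcup_{y\in Y_u}\sigma(u,y)$ that are reserved but not yet jammed.

**Case 2:** $|W|\ge sL$. Sacrifice $u$, and attach all labels in $Y_u$ to $u$ as jammers.

**Case 3:** $|W|<sL$. The head $u$ survives. For each $\tau\in W$, take its reservation $(w,y)$ and attach $y$ to $w$ as a jammer. (This label is not yet a node, because $\tau$ was not jammed.) Attach all labels in $Y_u$ to $u$, and call them the *relays* of $u$. Take one more free label for a new node $u'$.

When the process stops, for each survivor $u$ we add edges into $u'$ from the relays of $u$ and from all jammers. The nodes $u'$ are the new heads, and $x(u')=x(u)$.

**Claim 1.** *The process produces $M/s^2$ survivors, creates at most $11T/s$ nodes, and never runs out of free labels.*

Each occurrence of Case 1 reserves at least $L$ new steps of $I$, so there are at most $T/L\le M/4$ occurrences. Each occurrence of Case 2 jams at least $sL$ new steps, so there are at most $T/(sL)\le M/4$ occurrences. Thus at most $M/2$ heads are sacrificed, and we reach $M/s^2$ survivors before the heads are exhausted.

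Case 1 creates no nodes. Case 2 creates at most $L$ nodes each time, and so at most $T/s$ in total. Case 3 creates at most $(sL-1)+L+1\le2sL$ nodes each time, and so in total at most
$$\frac{M}{s^2}\cdot2s\cdot\frac{5T}{M}=\frac{10T}{s}.$$

These counts hold at every moment of the process. So there are never more than $T+11PT/s\le2T$ nodes, and at most $T$ labels are set aside. This leaves at least $n-1-3T\ge4T>2L$ free labels, which is enough for each examination. This proves Claim 1.

The new network is acyclic and has the required number of heads. Its longest path has grown by at most two edges. Together with Claim 1, this gives (c3).

For (c1), let $u$ be a survivor. Since $Y_u\ne\emptyset$, the node $x(u)$ reaches $u'$. No new edge enters an old node, so $u$ is still the only old head that $x(u)$ reaches. Therefore $x(u)$ reaches no jammer and no relay of another survivor. It follows that it reaches no new head other than $u'$.

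**Claim 2.** *The node $u'$ does not receive the rumor of $x(u)$ before step $(p+1)T$.*

Jammers never hold this rumor, so $u'$ can get it only from a relay of $u$. By (c2) for the old configuration, no relay receives it before step $pT$.

Consider a step $\tau\in I$ in which a relay of $u$ transmits. If $\tau\in B$, where $B$ is the set defined when $u$ was examined, then by (3) a second relay of $u$ transmits as well. Otherwise, by (2), the step $\tau$ was reserved when $u$ was examined. It was then either already jammed, or it belonged to $W$ and became jammed in Case 3. So some jammer transmits in step $\tau$.

Either way, two in-neighbors of $u'$ transmit in step $\tau$, and $u'$ receives nothing. This proves Claim 2, which gives (c2) and completes the proof of the lemma. ∎

Combining the lower bound with the running time of RoundRobin, we obtain the following theorem.

**Theorem 3.** *For every deterministic information gathering protocol and every $D\ge1$, there is an acyclic $n$-node digraph, in which all nodes reach the target and no path has more than $D$ edges, on which the protocol takes time*
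$$\Omega\big(n\cdot\min\{D,\ \log n/\log\log n\}\big).$$
*In particular, for $1\le D\le\log n/\log\log n$ the deterministic complexity of information gathering is $\Theta(nD)$.*

## 6 Final Comments

We have shown that in networks of diameter at most $\sqrt n$, gossiping costs only $O(n)$ steps beyond one broadcast along paths of length $O(D)$. Any faster broadcasting protocol with such paths would therefore give faster gossiping. The schedules in Section 3 can be computed in polynomial time, so the only non-explicit ingredient is Fact 1. The protocol does use the fact that label $0$ is present. If the labels were an unknown subset of a larger range, a root would first have to be elected.

The main remaining question for gossiping is whether the term $D^2$ can be removed. It arises because the root waits for a round trip before it explores each new layer. For information gathering, the complexity remains open beyond depth $\log n/\log\log n$. The construction in Section 5 stops there because each period reduces the number of delayed rumors by a polylogarithmic factor. We do not know whether $O(n\log n)$ steps suffice at every depth.

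## References

[1] D. Bruschi, M. Del Pinto. Lower bounds for the broadcast problem in mobile radio networks. *Distributed Computing* 10, 1997.

[2] M. Chrobak, K. Costello, L. Gąsieniec. Information gathering in ad-hoc radio networks. arXiv:1909.03636.

[3] M. Chrobak, K. Costello, L. Gąsieniec, D. Kowalski. Information gathering in ad-hoc radio networks with tree topology. *Information and Computation* 258, 2018.

[4] M. Chrobak, L. Gąsieniec, W. Rytter. Fast broadcasting and gossiping in radio networks. *Journal of Algorithms* 43, 2002.

[5] A. Clementi, A. Monti, R. Silvestri. Distributed broadcast in radio networks of unknown topology. *Theoretical Computer Science* 302, 2003.

[6] A. Czumaj, P. Davies. Deterministic communication in radio networks. *SIAM Journal on Computing* 47, 2018. Numbering as in arXiv:1506.00853.

[7] L. Gąsieniec. Nearly linear deterministic gossiping in directed radio networks. arXiv:2612.51093.

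[8] L. Gąsieniec, A. Lingas. On adaptive deterministic gossiping in ad hoc radio networks. *Information Processing Letters* 83, 2002.

[9] L. Gąsieniec, D. Peleg, Q. Xin. Faster communication in known topology radio networks. *Distributed Computing* 19, 2007.

[10] L. Gąsieniec, I. Potapov, Q. Xin. Time efficient centralized gossiping in radio networks. *Theoretical Computer Science* 383, 2007.

[11] L. Gąsieniec, T. Radzik, Q. Xin. Faster deterministic gossiping in directed ad hoc radio networks. *Proc. SWAT*, 2004.

[12] C. Wu, M. Chrobak. A gossiping protocol for sparse ad-hoc radio networks. arXiv:2606.29152.
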